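# The Lukacs–Olkin–Rubin theorem from the symmetry of a Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kołodziejek's characterization of the Wishart law, and of the underlying solution of the Olkin–Baker equation, on every irreducible symmetric cone. The step that previously required Gleason's theorem, or explicit computations in Peirce decompositions, follows from the symmetry of one Hessian. In a separate final section, the same lemma is used to remove the assumption that densities exist.

## 1. Results and earlier work

Let $J$ be a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, with unit $e$ and inner product $\langle x,y\rangle=\operatorname{tr}(xy)$. Let $\Omega$ be its open symmetric cone. As in [K13], all cones are therefore irreducible. Put

$$L(x)y=xy,\qquad P(x)=2L(x)^2-L(x^2),\qquad g_v=P(v^{1/2})\quad(v\in\Omega),$$

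and $\mathcal D=\{u\in\Omega: e-u\in\Omega\}$. For real, complex or quaternionic Hermitian matrices, $xy=\frac12(x\cdot y+y\cdot x)$ and $g_vu=v^{1/2}\cdot u\cdot v^{1/2}$.

For $\sigma\in\Omega$ and $p>n/r-1$, the Wishart law $\gamma_{p,\sigma}$ has density proportional to $(\det x)^{p-n/r}\exp(-\langle\sigma,x\rangle)$ on $\Omega$.

**Theorem 1 (Olkin–Baker equation).** *Let $a,b,c:\Omega\to\mathbb R$ and $d:\mathcal D\to\mathbb R$, with $a$ and $b$ continuous, satisfy*

$$a(x)+b(y)=c(x+y)+d\big(g_{x+y}^{-1}x\big),\qquad x,y\in\Omega. \tag{1}$$

*Then there are $\Lambda\in J$ and real constants $k_1,k_2,C_1,\dots,C_4$ such that*

$$\begin{aligned}
a(x)&=\langle\Lambda,x\rangle+k_1\log\det x+C_1,\\
b(x)&=\langle\Lambda,x\rangle+k_2\log\det x+C_2,\\
c(x)&=\langle\Lambda,x\rangle+(k_1+k_2)\log\det x+C_3,\\
d(u)&=k_1\log\det u+k_2\log\det(e-u)+C_4 .
\end{aligned}$$

**Theorem 2 (Lukacs–Olkin–Rubin theorem).** *Let $X,Y$ be independent $\Omega$-valued random variables with strictly positive continuous densities on $\Omega$. If $V=X+Y$ and $U=g_V^{-1}X$ are independent, then $X\sim\gamma_{p_1,\sigma}$ and $Y\sim\gamma_{p_2,\sigma}$ for some $\sigma\in\Omega$ and $p_1,p_2>n/r-1$.*

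These statements contain the two main theorems of [K13], where rank two and the octonion cone are excluded.

### Earlier proofs

Lukacs [L] treated rank one. Olkin and Rubin [OR] and Casalis and Letac [CL] treated higher rank under an invariance assumption on the law of $U$. For real matrices, Bobecka and Wesołowski [BW02] replaced invariance by the existence of positive, twice differentiable densities. Kołodziejek [K13] reduced this to continuity, using Gleason's theorem and a method of Molnár [M]. Gselmann's preprint [G] states an extension to strictly positive measurable densities in rank $r>2$, using a regularity theorem of Járai.

The simplest earlier proof I know is Kołodziejek's second one [K16], which covers all irreducible cones. It solves a Pexider equation for every dilation factor $s>0$, and then two further functional equations in $s$. A limit argument leads to the logarithmic Cauchy equation

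$$f(g_vu)=f(u)+f(v).$$

The solution of this equation is imported from a separate paper [K15]. That solution uses spectral and Peirce decompositions, two computational lemmas on pairs of primitive idempotents, and an explicit solution of a nonlinear system in six unknowns.

### What is new

The main simplification is Lemma 4 below. Together with one averaging formula, it replaces both the Gleason argument of [K13] and everything imported from [K15]. Its proof uses no idempotents, Peirce decomposition, automorphism groups or classification. The preliminary reduction is also shorter. The single dilation $s=2$ suffices, so the functional equations in $s$ disappear.

Section 3 is the complete proof of Theorems 1 and 2. It uses only calculus and the textbook facts listed in Section 2.

Several ingredients are borrowed. The dilation idea comes from [GMW], and the passage to the limit $u\to0$ from [K16]. Smoothing a solution by averaging is classical; see [J]. Differentiating these equations, with smoothness assumed, is the method of [BW02, BW03]. I do not reprove the results of [K15, K16] on irregular solutions or on other division algorithms.

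Lemma 4 also leads to a stronger theorem.

**Theorem 3 (no densities).** *In Theorem 2, all assumptions on densities can be replaced by the following one: no nonzero polynomial on $J$ of degree at most $r$ vanishes almost surely at $X$.*

This hypothesis holds whenever the law of $X$ is not singular with respect to Lebesgue measure. For $r=1$ it is Lukacs's condition that $X$ is not constant. Some nondegeneracy is needed in higher rank too, as diagonal matrices with independent standard gamma entries show.

Removing both densities and invariance was posed as a challenge in [K13, §4] and [K16, §1], and I know of no earlier solution. Theorem 3 is proved in Section 4, which is not needed for Theorems 1 and 2.

## 2. Standard facts

The following are in Faraut and Korányi [FK]: (F1)–(F3) in Chapters II–III, and (F4) in §VII.1.

* **(F1)** The operators $L(x)$ and $P(x)$ are self-adjoint. Simplicity means that the only ideals, that is, subspaces invariant under every $L(x)$, are $0$ and $J$.
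* **(F2)** Squaring is a smooth diffeomorphism of $\Omega$. For $v\in\Omega$ we have $g_v\Omega=\Omega$, $g_ve=v$, $g_v^{-1}=P(v^{-1/2})$ and $\det(g_vu)=\det v\,\det u$. Also $g_{sv}=sg_v$ for $s>0$.
* **(F3)** On $\Omega$, the gradient of $\log\det x$ is $x^{-1}$, and the derivative of $x\mapsto x^{-1}$ is $-P(x)^{-1}$.
* **(F4)** For $\sigma\in\Omega$, the integral $\int_\Omega(\det x)^{p-n/r}\exp(-\langle\sigma,x\rangle)\,dx$ is finite if and only if $p>n/r-1$. It then equals $\Gamma_\Omega(p)(\det\sigma)^{-p}$.

We write $\operatorname{Det}$ for the determinant of a linear operator on $J$.

## 3. The short proof

**Lemma 4.** *Let $f$ be differentiable on a nonempty connected open set $O\subset\Omega$. Suppose that $\nabla f(v)=g_v^{-1}m$ on $O$ for a fixed $m\in J$. Then $m=ke$ for some $k\in\mathbb R$, and $f=k\log\det+\mathrm{const}$.*

*Proof.* Differentiating $xx^{-1}=e$ gives $L(x)P(x)^{-1}=L(x^{-1})$. Hence, on the open set $\{x\in\Omega:x^2\in O\}$, the function $F(x)=\frac12f(x^2)$ satisfies

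$$\nabla F(x)=L(x)P(x)^{-1}m=L(x^{-1})m=L(m)x^{-1},\qquad \nabla^2F(x)=-L(m)P(x)^{-1}.$$

A Hessian is self-adjoint, so $L(m)$ commutes with $P(x)$ on this open set. This is a polynomial identity in $x$, so it holds on all of $J$. Since $2L(x)=P(x+e)-P(x)-I$, the operator $L(m)$ commutes with every $L(x)$.

The eigenspaces of $L(m)$ are therefore ideals. By (F1), $L(m)=kI$, so $m=ke$. Thus $\nabla f(v)=kv^{-1}$, and (F3) finishes the proof. ∎

### Proof of Theorem 1

**Step 1. Remove the linear part.** Put $A(x)=a(2x)-a(x)$ and $B(y)=b(2y)-b(y)$. Doubling $x$ and $y$ does not change the argument of $d$ in (1). So $A(x)+B(y)$ depends only on $x+y$, which gives

$$A(x+h)-A(x)=B(y+h)-B(y),\qquad x,y,h\in\Omega .$$

The common value $\ell(h)$ depends only on $h$. It is additive and continuous on $\Omega$, hence positively homogeneous. It therefore extends to a linear form $\langle\Lambda,\cdot\rangle$ on $J=\Omega-\Omega$.

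Since $A(x)+\ell(h)=A(x+h)=A(h)+\ell(x)$, the function $A-\ell$ is constant. Likewise $B-\ell$ is constant. Subtracting $\ell$ from $a$, $b$ and $c$ preserves (1) and replaces $A,B$ by $A-\ell,B-\ell$. So we may assume that $A$ and $B$ are constant, and prove the formulas with $\Lambda=0$.

**Step 2. Halve repeatedly.** Fix $v\in\Omega$ and put $\delta(u)=a(g_vu)-a(u)$ for $u\in\Omega$. Since $A$ is constant, $\delta(2u)=\delta(u)$.

For $u\in\mathcal D$, subtract (1) at $(u,e-u)$ from (1) at $(g_vu,v-g_vu)$. The term $d(u)$ cancels, leaving

$$\delta(u)=c(v)-c(e)-b(v-g_vu)+b(e-u).$$

By continuity of $b$, the right side has a limit as $u\to0$. For any $u\in\Omega$ we have $2^{-j}u\in\mathcal D$ for large $j$, so $\delta(u)=\delta(2^{-j}u)$ equals this limit. Hence $\delta(u)=\delta(e)$, that is,

$$a(g_vu)=a(u)+a(v)-a(e),\qquad u,v\in\Omega. \tag{2}$$

**Step 3. Differentiate.** Choose $\rho\in C_c^\infty(\Omega)$ with integral $1$. Integrate (2) against $\rho(u)\,du$ and substitute $z=g_vu$:

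$$a(v)=\mathrm{const}+|\operatorname{Det}g_v|^{-1}\int_\Omega a(z)\,\rho(g_v^{-1}z)\,dz .$$

The integrand is smooth in $v$ and, locally in $v$, is supported in a fixed compact subset of $\Omega$. So $a$ is smooth.

Differentiating (2) in $u$ at $u=e$ gives $g_v\nabla a(v)=\nabla a(e)$. By Lemma 4, $a=k_1\log\det+C_1$.

Interchanging $x$ and $y$, and replacing $d(u)$ by $d(e-u)$, gives $b=k_2\log\det+C_2$. Finally, (1) at $(v/2,v/2)$ gives the formula for $c$, and (1) at $(u,e-u)$ gives the formula for $d$. ∎

### Proof of Theorem 2

The pair $(X,V)$ has density $f_X(x)f_Y(v-x)$. For each fixed $v$, make the linear substitution $x=g_vu$. This shows that $(U,V)$ has the positive continuous density

$$q(u,v)=|\operatorname{Det}g_v|\,f_X(g_vu)\,f_Y(v-g_vu)\qquad\text{on }\mathcal D\times\Omega .$$

By independence, $q(u,v)q(u',v')=q(u,v')q(u',v)$ almost everywhere, hence everywhere by continuity. Fixing $(u',v')$ and taking logarithms gives (1) with $a=\log f_X$ and $b=\log f_Y$. By Theorem 1, the two densities are proportional to

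$$(\det x)^{p_i-n/r}\exp(-\langle\sigma,x\rangle),\qquad i=1,2,$$

for some $p_1,p_2\in\mathbb R$ and a common $\sigma\in J$.

It remains to check the parameter ranges. For $s\ge0$ we have $\mathbb E\exp(-s\operatorname{tr}X)\le1$. Taking $s$ so large that $\sigma+se\in\Omega$, we get $p_1>n/r-1\ge0$ from (F4). The same holds for $p_2$.

Suppose the least eigenvalue of $\sigma$ were $-s_0\le0$. For $s>s_0$, (F4) shows that this expectation is a fixed positive multiple of $\det(\sigma+se)^{-p_1}$. This tends to infinity as $s\downarrow s_0$, a contradiction. Hence $\sigma\in\Omega$. ∎

## 4. Complement: removing the densities

To prove Theorem 3, we apply Lemma 4 to the logarithm of a Laplace transform. Changes of measure that preserve independence are a known tool in one-dimensional characterizations; see [PW]. Here we weight by a large power of $\det Y$, which makes $Y$ nearly deterministic after rescaling.

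We use two further standard facts.

* **(F5)** Self-duality: $y\in\Omega$ if and only if $\langle\xi,y\rangle>0$ for all nonzero $\xi\in\overline\Omega$.
* **(F6)** Let $\sigma\in\Omega$ and $p>0$. Suppose a probability law on $\overline\Omega$ has Laplace transform proportional to $\det(\theta+\sigma)^{-p}$ for $\theta\in\Omega$. Then either $p>n/r-1$ and the law is $\gamma_{p,\sigma}$, or the law is carried by $\partial\Omega$. This follows from Gindikin's theorem [FK, §§VII.2–3].

### Proof of Theorem 3

**Step 1. Change the measure.** For $\theta\in\Omega$ and an integer $j\ge0$, let $\mathbb P_{\theta,j}$ be the probability measure obtained by weighting the original one by

$$\exp(-\langle\theta,X\rangle)\cdot\exp(-\langle\theta,Y\rangle)(\det Y)^j=\det(e-U)^j\cdot\exp(-\langle\theta,V\rangle)(\det V)^j .$$

This weight is positive and bounded, and it makes all moments of $X$ and $Y$ finite. The two factorizations show that, under $\mathbb P_{\theta,j}$:

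* $X$ and $Y$ are independent, and the law of $X$ does not depend on $j$;
* $U$ and $V$ are independent, and the law of $U$ does not depend on $\theta$.

We omit the index $j$ when $j=0$. Define smooth positive functions on $\Omega$ by

$$\phi(\theta)=\mathbb E_\theta\det X,\qquad M_j(\theta)=\mathbb E\big[(\det Y)^j\exp(-\langle\theta,Y\rangle)\big].$$

Since $\det X=\det U\det V$ and $\det Y=\det(e-U)\det V$,

$$\frac{M_{j+1}(\theta)}{M_j(\theta)\phi(\theta)}=\frac{\mathbb E_{\theta,j}\det Y}{\mathbb E_{\theta,j}\det X}=\frac{\mathbb E_{\theta,j}\det(e-U)}{\mathbb E_{\theta,j}\det U}. \tag{3}$$

The right side does not depend on $\theta$. Hence $\log M_j=\log M_0+j\log\phi+\mathrm{const}_j$.

Put $y(\theta)=-\nabla\log\phi(\theta)$. Under $\mathbb P_{\theta,j}$, the variable $Y$ has mean $-\nabla\log M_j=\mathbb E_\theta Y+jy(\theta)$ and covariance $\nabla^2\log M_j=O(j)$. The law of $X$ is fixed as $j$ varies, so Chebyshev's inequality gives

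$$V/j\to y(\theta)\quad\text{in }\mathbb P_{\theta,j}\text{-probability as }j\to\infty. \tag{4}$$

**Step 2. The limit $y(\theta)$ lies in $\Omega$.** Fix $\theta$. Let $\tau\ge1$ be the essential infimum of

$$R=\frac{\det(X+Y)}{\det Y}=\frac1{\det(e-U)}.$$

Under $\mathbb P_{\theta,j}$, the law of $R$ is its original law weighted by $R^{-j}$. So $R\to\tau$ in probability, or equivalently $\mathbb E_{\theta,j}\min(1,|R-\tau|)\to0$.

Conditioning on $Y$, we find points $z_j\in\Omega$ such that the polynomials

$$Q_j(x)=\frac{\det(x+z_j)}{\det z_j}-\tau$$

satisfy $Q_j(X)\to0$ in $\mathbb P_\theta$-probability. Their coefficients must tend to $0$. Otherwise a subsequence of $Q_j/\|Q_j\|$, with $\|Q_j\|$ bounded away from $0$, would converge to a nonzero polynomial of degree at most $r$ that vanishes almost surely at $X$. Since $Q_j(0)=1-\tau$, we conclude that $\tau=1$.

Let $\lambda\in(0,1)$ be the largest eigenvalue of $U$. Then $\lambda\le1-1/R$, so $\mathbb E_{\theta,j}\lambda\to0$. Also $\lambda V-X=g_V(\lambda e-U)\in\overline\Omega$. For nonzero $\xi\in\overline\Omega$, the independence of $U$ and $V$ therefore gives

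$$0<\mathbb E_\theta\langle\xi,X\rangle\le(\mathbb E_{\theta,j}\lambda)\,\big(\mathbb E_\theta\langle\xi,V\rangle+j\langle\xi,y(\theta)\rangle\big).$$

Letting $j\to\infty$ forces $\langle\xi,y(\theta)\rangle>0$. By (F5), $y(\theta)\in\Omega$.

**Step 3. Pass to the limit.** We have $jU=g_{V/j}^{-1}X$. By (4), Step 2 and Slutsky's lemma, the law of $jU$ under $\mathbb P_{\theta,j}$ converges to the law of $g_{y(\theta)}^{-1}X$ under $\mathbb P_\theta$. The latter law therefore does not depend on $\theta$. Let $Z$ have this law. It takes values in $\Omega$ and has all moments.

Put $K(\theta)=\log\mathbb E\exp(-\langle\theta,X\rangle)$. The mean and covariance of $X$ under $\mathbb P_\theta$ are $\mu=-\nabla K$ and $\Sigma=\nabla^2K$. Writing $y=y(\theta)$, we obtain

$$\mu=g_y\,\mathbb EZ,\qquad \Sigma=g_y\operatorname{Cov}(Z)\,g_y,\qquad \phi=\det y\cdot\mathbb E\det Z. \tag{5}$$

**Step 4. Find $y(\theta)$.** Put $w(\theta)=y(\theta)^{-1}$, and let $\partial_h$ denote differentiation in $\theta$ in the direction $h$. The derivative of $y$ is self-adjoint, because $y$ is a gradient. So the last identity in (5) gives

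$$-\langle h,y\rangle=\partial_h\log\phi=\langle w,\partial_hy\rangle=\langle h,\partial_wy\rangle\qquad(h\in J).$$

Thus $\partial_wy=-y$. By (5), $\mu$ and $\Sigma$ are homogeneous functions of $y$ of degrees $1$ and $2$. Euler's identity gives $\partial_w\mu=-\mu$ and $\partial_w\Sigma=-2\Sigma$.

The first of these says that $\Sigma w=\mu$. Differentiate this in the direction $h$. By the symmetry of the third derivatives of $K$, we have $(\partial_h\Sigma)w=(\partial_w\Sigma)h=-2\Sigma h$. Hence

$$-2\Sigma h+\Sigma\,\partial_hw=-\Sigma h .$$

The covariance $\Sigma$ is invertible, since $X$ is not concentrated on an affine hyperplane. So $\partial_hw=h$ for all $h$, and

$$y(\theta)=(\theta+\sigma)^{-1} \tag{6}$$

for some $\sigma\in J$ with $\sigma+\Omega\subset\Omega$. In particular $\sigma\in\overline\Omega$.

**Step 5. Apply Lemma 4.** By (5) and (6), the function $v\mapsto-K(v-\sigma)$ has gradient $g_v^{-1}\mathbb EZ$ on $\sigma+\Omega$. Lemma 4 gives $\mathbb EZ=p_1e$, necessarily with $p_1>0$, and

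$$\mathbb E\exp(-\langle\theta,X\rangle)=C\det(\theta+\sigma)^{-p_1},\qquad\theta\in\Omega .$$

The left side stays bounded as $\theta\to0$, so $\sigma\in\Omega$. Since $X$ takes values in $\Omega$, (F6) gives $p_1>n/r-1$ and $X\sim\gamma_{p_1,\sigma}$.

Finally, (3) with $j=0$ shows that $\mathbb E_\theta\det Y$ is a constant multiple of $\phi(\theta)$. Interchanging $X$ and $Y$ in Step 1 therefore produces the same function $y(\theta)=(\theta+\sigma)^{-1}$. Nondegeneracy was used only in Steps 2 and 4, whose conclusions concern only this function. So Steps 3 and 5 apply to $Y$ as well, and give $Y\sim\gamma_{p_2,\sigma}$ with $p_2>n/r-1$. ∎
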